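\documentclass[aps,prx,10pt,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{result}{Result}

\begin{document}

\title{Quantum-limited visibility measurement with a square-root number of entangled pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much entanglement two remote telescopes need to measure the complex visibility of weak thermal light. The most economical known schemes spend about $N\log(1/\epsilon)$ Bell pairs on $N$ stellar photons, where $\epsilon$ is the mean photon number per mode. We give a protocol that measures amplitude and phase together, with an error that exceeds the quantum limit by a term inversely proportional to the number of pairs. We also prove a lower bound that covers every shared resource state and all local operations with classical communication. For $N$ up to almost $\epsilon^{-2}$ the two bounds match: order $\sqrt N\log(1/\epsilon)$ pairs are necessary and sufficient for shot-noise-limited precision. The same law holds for every entangled two-qubit resource, however decohered, and for lossy and dephasing networks we find its dependence on the noise up to a logarithm.
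\end{abstract}
\maketitle

\section{Introduction}

The finest detail that an optical interferometer can resolve is set by the distance between its telescopes. In direct detection this distance is limited by the loss of starlight on its way to the beam combiner~\cite{monnier}. Measuring the light separately at each site avoids the loss, but performs poorly when the mean photon number per mode, $\epsilon$, is small. With $N$ collected photons, the error in the complex visibility $V=V_ae^{iV_p}$ is then of order $1/\sqrt{N\epsilon}$ instead of the shot-noise value $1/\sqrt N$~\cite{tsang}.

Gottesman, Jennewein and Croke showed that shared entanglement can replace the transport of starlight~\cite{gjc}. Santra, Kirby, Malinovsky and Brodsky extended this scheme to decohered pairs described by $X$-states~\cite{santra}. They found an amplitude error that scales as $1/(C\sqrt{\xi N})$, where $\xi$ is the weight of the pair in the single-excitation subspace and $C$ is its concurrence within that subspace. Both schemes use one pair per temporal mode, so $N/\epsilon$ pairs in all.

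Khabiboulline \emph{et al.} lowered the count to about $N\log_2(1/\epsilon)$ by storing the light in quantum memories and finding the arrival time of each photon with nonlocal parity checks~\cite{kbgl}. They also gave an entropic argument that this cost is nearly minimal. Later work has optimized the shared state for single-mode readout~\cite{clock,zhang}, included noisy pairs in array bounds~\cite{madhav}, and demonstrated memory-assisted interferometry~\cite{stas}. Joint measurements on several stored photons have been shown to improve the precision of arrays~\cite{guo,liu}. Reference~\cite{chahine} reviews the memory-based approach. In all the schemes that we know of, the entanglement needed to reach the shot-noise level grows at least linearly with $N$.

In this work we show that linear growth is unnecessary. The entropic argument of Ref.~\cite{kbgl} counts the cost of extracting the arrival times, but the visibility can be measured without learning them. Using $E$ Bell pairs on $n=N/\epsilon$ modes, we measure the amplitude and the phase together, with errors that exceed their quantum Cram\'er--Rao limits (taken to leading order in $\epsilon$) by only
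\begin{equation}
O\!\left(\frac{\log n}{E}+N^{-2/3}\right).
\end{equation}
The error of the earlier schemes falls as $1/\sqrt E$. We then prove a converse for arbitrary resource states. When $N\le\epsilon^{\gamma-2}$ for some fixed $\gamma>0$, it shows that the cost of shot-noise-limited precision is
\begin{equation}
E=\Theta\big(\sqrt N\log(1/\epsilon)\big).
\end{equation}
For $X$-states produced by loss or by dephasing, the number of pairs is larger by a factor $(\xi C)^{-2}$, up to a logarithm of $\xi C$. The factor $1/(C\sqrt\xi)$ no longer appears in the attainable precision.

Several of our tools are borrowed. The square-root saving is of the kind familiar from amplitude estimation~\cite{bhmt} and distributed quantum search~\cite{bcw}. We use optimal Hamiltonian simulation~\cite{lowchuang,gslw}, which has been run across a network in Refs.~\cite{montanaro,feng}. The converse starts from the partial-transpose method of data hiding~\cite{dlt}; Ref.~\cite{arunachalam} bounds a different estimation task with limited entanglement. It ends with a derivative bound like that of the polynomial method~\cite{nayakwu}. Our contributions are the protocol for thermal light, the analytic continuation in the visibility that joins the last two methods, and the resulting optimal cost.

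Section~\ref{sec:ideal} describes the protocol with perfect Bell pairs and derives its error and cost. Section~\ref{sec:nonideal} proves the converse and applies both bounds to decohered pairs. Section~\ref{sec:conc} discusses limitations and open questions. The longer calculations are in the appendices.

\section{Interferometry with ideal resources; error and entanglement cost}
\label{sec:ideal}

\subsection{Visibility and the shot-noise limit}

Telescopes $T_L$ and $T_R$ collect $n$ temporal modes, with annihilation operators $a_j$ and $b_j$ respectively. Each pair $c_j=(a_j,b_j)^T$ is independently in the thermal state $\rho_V$. This is the Gaussian mixture of coherent states with coherence matrix~\cite{tsang}
\begin{equation}
\Gamma=\frac{\epsilon}{2}\begin{pmatrix}1&V^*\\ V&1\end{pmatrix},\qquad |V|\le1 .
\end{equation}
We keep all multiphoton terms. We assume that $\epsilon\le1/4$ is known and write $N=n\epsilon$.

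A \emph{protocol} consists of local operations and classical communication (LOCC) acting on the light and on a shared resource state, and it outputs an estimate $\tilde V$. Local memories and gates are ideal, and the sites have a common phase reference. We treat complex numbers as vectors in the plane. For a unit vector $u=(u_1,u_2)$, let $\Delta_u$ be the root-mean-square value of $u\cdot(\tilde V-V)$. In linear error propagation, $\Delta_u$ is $\Delta V_a$ when $u$ is parallel to $V$, and $V_a\Delta V_p$ when $u$ is perpendicular to $V$.

With the Pauli matrices $\sigma_\mu$ and $\sigma_0=1$, define the Stokes operators of the whole exposure,
\begin{equation}
S_\mu=\sum_{j=1}^n c_j^\dagger\sigma_\mu c_j,\qquad \mu=0,x,y,z .
\end{equation}
The total photon number $S_0$ commutes with the other three and with the state. The operators $S_x$ and $S_y$ are the count differences that a lossless beam combiner would record at two delay settings. Their means satisfy $\braket{S_x}+i\braket{S_y}=NV$. Appendix~\ref{app:moments} shows that
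\begin{equation}
A_u=u_1S_x+u_2S_y-(u\cdot V)S_0
\end{equation}
has mean zero and standard deviation $N\Delta_u^0$, where
\begin{equation}
(\Delta_u^0)^2=\frac{1-(u\cdot V)^2}{N}\Big[1+\frac{\epsilon}{2}(1-V_a^2)\Big].
\label{shot}
\end{equation}
The quantum Fisher information per mode is $\epsilon/(1-V_a^2)$ for $V_a$ and $\epsilon V_a^2$ for $V_p$, to leading order in $\epsilon$~\cite{zhang}. Hence $\Delta_u^0$ is the quantum Cram\'er--Rao limit of both parameters, up to a factor $1+O(\epsilon)$.

\subsection{Collective measurement of the visibility}
\label{sec:measure}

The operators $S_x$ and $S_y$ range over an interval of order $N$, but their fluctuations are only of order $\sqrt N$. It is therefore enough to read them coarsely, with about $\sqrt N$ distinguishable values. A coarse reading of $S_x$ also disturbs $S_y$ very little. We first describe the measurement as if the light were all in one place.

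Fix an integer $D$ with $2\le D\le N^{2/3}$, and set $\Lambda=\lceil2N\rceil$. A \emph{pointer} is a $D$-level system at $T_L$, prepared in the sine state~\cite{buzek}
\begin{equation}
\ket\psi=\sqrt{\frac2D}\sum_{t=0}^{D-1}\sin\frac{\pi t}{D}\ket t .
\end{equation}
To read $S_\mu$ we apply
\begin{equation}
U_\mu=\sum_{t=0}^{D-1}\ket t\!\bra t\otimes e^{itS_\mu/\Lambda}
\label{coupling}
\end{equation}
and measure the pointer in the Fourier basis. Appendix~\ref{app:moments} converts the outcome into a reading $\tilde S_\mu\in[-\Lambda,\Lambda]$. On an eigenstate of $S_\mu$ with eigenvalue $\lambda\in[-\Lambda,\Lambda]$, this reading obeys
\begin{equation}
\big\langle(\tilde S_\mu-\lambda)^2\big\rangle^{1/2}\le\pi^2\Lambda/D .
\label{pointer}
\end{equation}

The measurement has three steps. We measure $S_0$ modulo $\Lambda+1$ and obtain $k\in\{0,\dots,\Lambda\}$. We then read $S_x$ with one pointer, and finally read $S_y$ with a second pointer. The estimate is
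\begin{equation}
\tilde V=\frac{\tilde S_x+i\tilde S_y}{\max(k,N/2)} .
\end{equation}
It always satisfies $|\tilde V|\le9$.

\subsection{Error in the measured visibility}

Let $P$ project onto the typical photon numbers, $|S_0-N|\le N^{5/6}/2$. The variable $S_0$ is a sum of $2n$ independent geometric variables, each with second and fourth central moments $O(\epsilon)$. Thus $\braket{(S_0-N)^4}=O(N^2)$, and atypical numbers have probability $O(N^{-4/3})$. Because $\tilde V$ is bounded, they add only $O(N^{-2/3})$ to $\Delta_u$.

For typical numbers we have $k=S_0\in[N/2,\Lambda]$ and $1/k\le(1+N^{-1/6})/N$. The error along $u$ is $\Xi/k$, with
\begin{equation}
\Xi=u_1\tilde S_x+u_2\tilde S_y-(u\cdot V)S_0 .
\end{equation}
We evaluate $\Xi$ in the Heisenberg picture, using the seminorm $\|O\|_P^2=\Tr(P\rho\,O^\dagger O)$. Here $\rho$ is the initial state of the light and both pointers.

The first reading equals $S_x+\zeta_1$ and the second equals $U_x^\dagger S_yU_x+\zeta_2$, where $\zeta_1$ and $\zeta_2$ are the pointer errors. Equation~(\ref{pointer}) holds for every eigenvalue, and each pointer is fresh when it is used. Hence $\|\zeta_1\|_P,\|\zeta_2\|_P\le\pi^2\Lambda/D$. The first coupling rotates the Stokes vector,
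\begin{equation}
U_x^\dagger S_yU_x=S_y\cos2s+S_z\sin2s ,
\end{equation}
where $s=t/\Lambda$ acts on the first pointer and $|s|\le D/\Lambda$. Therefore
\begin{align}
\Xi={}&A_u+u_1\zeta_1+u_2\zeta_2\nonumber\\
&+u_2\big[(\cos2s-1)S_y+\sin(2s)S_z\big].
\end{align}
We have $\|S_y\|_P\le\Lambda$, and Appendix~\ref{app:moments} gives $\|S_z\|_P\le\sqrt{2N}$. The triangle inequality then yields
\begin{equation}
\|\Xi\|_P\le N\Delta_u^0+\frac{2\pi^2\Lambda}{D}+\frac{2D^2}{\Lambda}+\frac{2D\sqrt{2N}}{\Lambda}.
\end{equation}
Since $D\le N^{2/3}$, the last three terms are all $O(N/D)$. The quantities $N^{-1/6}\Delta_u^0$ and $N^{-2/3}$ are both $O(1/D)$. Dividing by $k$ and adding the atypical part, we obtain
\begin{equation}
\Delta_u\le\Delta_u^0+O(1/D).
\label{idealerror}
\end{equation}

\subsection{Implementation with shared Bell pairs}

We now carry out the three steps with the light stored at the two sites. For the first step, $T_L$ coherently writes its photon number into a counter modulo $\Lambda+1$ and teleports the counter to $T_R$. There the second photon number is added and the counter is measured. This measures only the sum, and it costs $\lceil\log_2(\Lambda+1)\rceil=O(\log n)$ Bell pairs.

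For the couplings (\ref{coupling}) we use a messenger that can carry the time label of one photon. Its basis states are $\ket0,\ket1,\dots,\ket n,\ket L,\ket R$. Let $N_L$ and $N_R$ be the local photon numbers. On states $\ket\chi$ with at most $\Lambda$ photons at each site, define
\begin{align}
K_L\ket\chi\ket0&=\sum_j\frac{a_j}{\sqrt\Lambda}\ket\chi\ket j+\sqrt{1-\frac{N_L}{\Lambda}}\ket\chi\ket L,\nonumber\\
K_R\ket\chi\ket0&=\sum_j\frac{b_j}{\sqrt\Lambda}\ket\chi\ket j+\sqrt{1-\frac{N_R}{\Lambda}}\ket\chi\ket R .
\end{align}
These maps are isometries because $\sum_ja_j^\dagger a_j=N_L$ and $\sum_jb_j^\dagger b_j=N_R$. Each extends to a unitary on the messenger and the truncated light at one site. Since $\braket{R|L}=0$,
\begin{equation}
\bra0K_R^\dagger K_L\ket0=\frac1\Lambda\sum_jb_j^\dagger a_j .
\end{equation}
Adding one qubit, we form the unitary
\begin{equation}
Q=\ket0\!\bra0\otimes K_R^\dagger K_L+\ket1\!\bra1\otimes K_L^\dagger K_R ,
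\end{equation}
which satisfies
\begin{equation}
\bra{+,0}Q\ket{+,0}=\frac{S_x}{2\Lambda}.
\label{block}
\end{equation}
Replacing $K_L$ by $iK_L$ gives $S_y$ in place of $S_x$. The operators on the right are understood to be restricted to the truncated space. This restriction has no effect on the invariant subspace $S_0\le\Lambda$, which contains all typical states.

One use of $Q$ takes one round trip. First $T_L$ applies $K_L$ if the qubit is $0$, and teleports the qubit and the messenger to $T_R$. Then $T_R$ applies $K_R^\dagger$ if the qubit is $0$ and $K_R$ if it is $1$, and teleports both back. Finally $T_L$ applies $K_L^\dagger$ if the qubit is $1$. Flipping the qubit before and after gives $Q^\dagger$. One more traveling qubit makes either operation controlled. A round trip therefore costs at most
\begin{equation}
2\big(\lceil\log_2(n+3)\rceil+2\big)
\label{trip}
\end{equation}
Bell pairs.

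We use the following theorem on Hamiltonian simulation~\cite{lowchuang,gslw}. Let $Q$ be a unitary whose block on a fixed ancilla state is $H/\alpha$, with $H$ Hermitian. For any real $s$ and $0<\eta<1/2$, there is a circuit whose corresponding block is within $\eta$ of $e^{isH}$ in operator norm. It makes $O(\alpha|s|+\log(1/\eta))$ calls to $Q$, $Q^\dagger$ or their controlled versions. All its other gates act on the ancillas and $O(1)$ additional qubits.

In our case $\alpha=2\Lambda$ and $s=t/\Lambda$, so $\alpha|s|\le2D$. We choose $\eta=D^{-4}$, which gives $O(D)$ calls. Between calls all ancillas are at $T_L$, which runs the circuit for each $t$ under the control of its pointer. Shorter circuits are padded by switching off the traveling control qubit. Each coupling (\ref{coupling}) thus takes $O(D)$ round trips.

A block within $\eta$ of a unitary gives an output vector within $\sqrt{2\eta}$ of the ideal one. On typical states the outcome distribution therefore changes by $O(D^{-2})$ in total variation. Since $\tilde V$ is bounded, $\Delta_u^2$ changes by $O(D^{-2})$, and Eq.~(\ref{idealerror}) still holds. We have proved the following.

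\begin{result}\label{res:upper}
There is a numerical constant $c_0$ such that, for $\epsilon\le1/4$ and every integer $2\le D\le N^{2/3}$, a protocol using at most $c_0D\log_2n$ Bell pairs achieves
\[
\Delta_u\le\Delta_u^0+c_0/D
\]
for all $|V|\le1$ and all directions $u$. Consequently, with $E$ Bell pairs,
\begin{equation}
\Delta_u\le\Delta_u^0+O\!\left(\frac{\log n}{E}+N^{-2/3}\right).
\label{upper}
\end{equation}
\end{result}

The excess error is negligible once $E\gg\sqrt N\log n$. At any fixed brightness, the entanglement needed per stellar photon therefore tends to zero as $N$ grows.

We have not optimized $c_0$, but the constants are modest if only one quadrature is wanted. Let $Q'$ be $Q$ followed by a flip of the added qubit. It is Hermitian and also satisfies Eq.~(\ref{block}). For an eigenvalue $\lambda$ of $S_x$, the walk $W=(2\ket{+,0}\!\bra{+,0}-1)Q'$ has eigenphases $\pm\arccos(\lambda/2\Lambda)$~\cite{lowchuang}. Couple the pointer to $W^t$ and report $2\Lambda\cos\varphi_m$, where $\varphi_m$ is the Fourier outcome. By Eq.~(\ref{cosine}) the reading error is at most $2\pi\Lambda/D$. The cutoff may be lowered to $\Lambda=\lceil N+N^{5/6}\rceil$. Then $D$ round trips read $S_x/N$ on typical states with error at most $(2\pi+o(1))/D$.

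\section{Interferometry with arbitrary and decohered resources}
\label{sec:nonideal}

\subsection{Limit on the error for any resource state}

Let the telescopes share an arbitrary finite-dimensional state $\varrho$, which includes all the entanglement supplied during the exposure. Write $T_R$ also for transposition of everything held at the right site, in the Fock basis for the light. We measure the resource by
\begin{equation}
K=\|\varrho^{T_R}\|_1 ,
\end{equation}
so that $\log_2K$ is its logarithmic negativity~\cite{vidal}. For $E$ Bell pairs $K=2^E$, and for a separable state $K=1$.

Consider any event defined by the outcome of a protocol, and let $M$ be its measurement operator. Both $M$ and $1-M$ are sums, or limits of sums, of products of positive local operators. Hence $0\le M^{T_R}\le1$. For a real visibility $V=x$, the probability of the event is
\begin{equation}
p(x)=\Tr\big[M^{T_R}\big(\tau_x^{\otimes n}\otimes\varrho^{T_R}\big)\big],\qquad\tau_x=\rho_x^{T_R}.
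\label{prob}
\end{equation}

The key fact is that $\tau_x$ remains close to a normalized state far outside the physical interval $[-1,1]$. Appendix~\ref{app:pt} continues it to complex $z$ with $|z|<\epsilon^{-1/2}$ and proves that
\begin{equation}
\|\tau_z\|_1\le\exp\!\big[5\epsilon^2(\mathrm{Im}\,z)^2\big].
\label{tracenorm}
\end{equation}
It also shows that $p(z)$ is analytic in this disk. By Eq.~(\ref{prob}),
\begin{equation}
|p(z)|\le K\exp\!\big[5N\epsilon(\mathrm{Im}\,z)^2\big].
\end{equation}

Put $F(\theta)=p(\sin\theta)$. Choose $h>0$ with $\cosh h<\epsilon^{-1/2}$, and define
\begin{equation}
G=1+\ln K+5N\epsilon\sinh^2h .
\label{G}
\end{equation}
On the strip $|\mathrm{Im}\,\theta|\le h$ we have $|\sin\theta|\le\cosh h$ and $|\mathrm{Im}\sin\theta|\le\sinh h$, so $|F|\le e^G$. On the real axis $F$ is a probability, so $|F|\le1$. Hadamard's three-lines theorem, applied to each half of the strip, gives
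\begin{equation}
|F(\theta)|\le e^{G|\mathrm{Im}\,\theta|/h},\qquad|\mathrm{Im}\,\theta|\le h .
\label{growth}
\end{equation}
Cauchy's estimate on a circle of radius $h/G\le h$ then bounds the slope for real $\theta$:
\begin{equation}
|F'(\theta)|\le eG/h .
\label{slope}
\end{equation}

Suppose now that the error along the real axis is at most $\delta$ at both points $V=\pm2\delta$, where $1/N\le\delta\le1/4$. Take the event $\mathrm{Re}\,\tilde V>0$. Chebyshev's inequality gives
\begin{equation}
p(2\delta)-p(-2\delta)\ge1/2 .
\label{gap}
\end{equation}
The two points differ in $\theta$ by $2\arcsin2\delta\le4\pi\delta/3$. Equation~(\ref{slope}) therefore requires
\begin{equation}
G\ge\frac{3h}{8\pi e\,\delta}\ge\frac{h}{23\,\delta}.
\end{equation}
We choose $h$ by $e^{2h}=1+1/(115\,\delta N\epsilon)$. This is allowed, because $\delta N\ge1$ implies $e^{2h}<1/\epsilon$. Since $\sinh^2h\le(e^{2h}-1)h/2$, the last term in Eq.~(\ref{G}) is at most $h/(46\,\delta)$. It follows that $1+\ln K\ge h/(46\,\delta)$.

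The argument extends to any point $V_0$ with $|V_0|<1$ and any direction $u$. A local phase shift turns the visibility $x$ into $xu$. The telescopes can also prepare thermal light of brightness $\epsilon$ and visibility $V_0/|V_0|$ by LOCC, since it is a mixture of product coherent states. Mixing the two fields on local beam splitters of transmissivity $1-|V_0|$ produces visibility $V_0+(1-|V_0|)xu$. A protocol that is accurate near $V_0$ thus gives one that is accurate near zero, with the same resource. To summarize:

\begin{result}\label{res:lower}
Let $\epsilon\le1/4$, $|V_0|<1$ and $1/N\le\delta\le1/4$, and put $\delta_0=(1-|V_0|)\delta$. If a protocol with resource $\varrho$ has $\Delta_u\le\delta_0$ at both points $V_0\pm2\delta_0u$, then
\begin{equation}
\ln\|\varrho^{T_R}\|_1\ge\frac{1}{92\,\delta}\ln\!\Big(1+\frac{1}{115\,\delta N\epsilon}\Big)-1 .
\label{lower}
\end{equation}
\end{result}

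For a separable resource, Eq.~(\ref{lower}) forces $\delta$ to be at least of order $\min\{1,(N\epsilon)^{-1/2}\}$. This recovers the local limit of Ref.~\cite{tsang}, here with joint operations on all temporal modes allowed.

\subsection{Number of Bell pairs needed at the shot-noise limit}

To compare the two bounds, we fix $0<\gamma<2$ and consider the weak-light regime
\begin{equation}
N\to\infty,\qquad N\le\epsilon^{\gamma-2}.
\label{regime}
\end{equation}
It covers target errors down to $\epsilon^{1-\gamma/2}$. For the magnitude-10 star considered in Ref.~\cite{kbgl}, $\epsilon\approx7\times10^{-7}$, so the restriction is mild. In this regime $\epsilon\to0$ and $\log n\le3\log(1/\epsilon)$.

Fix $\kappa>1$ and ask for an error of at most $\kappa/\sqrt N$. Result~\ref{res:upper}, with $D$ a large enough multiple of $\sqrt N$, achieves this with $O(\sqrt N\log(1/\epsilon))$ pairs. Result~\ref{res:lower}, with $V_0=0$ and $\delta=\kappa/\sqrt N$, has $\delta N\epsilon\le\kappa\epsilon^{\gamma/2}$ and so gives
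\begin{equation}
\ln K\ge\Big(\frac{\gamma}{184\,\kappa}-o(1)\Big)\sqrt N\ln(1/\epsilon).
\label{lowerregime}
\end{equation}
If $E$ grows faster than $\sqrt N\log(1/\epsilon)$, the excess in Eq.~(\ref{upper}) is $o(N^{-1/2})$. Appendix~\ref{app:threshold} shows that this faster growth is also necessary for reaching the quantum limit exactly.

\begin{result}\label{res:tight}
In the regime (\ref{regime}):

(a) For fixed $\kappa>1$, the least number of Bell pairs that achieves $\Delta_u\le\kappa/\sqrt N$ for all $V$ and $u$ is $\Theta(\sqrt N\log(1/\epsilon))$.

(b) There are protocols with $\Delta_u\le\Delta_u^0+o(N^{-1/2})$, uniformly in $V$ and $u$, if and only if $E/(\sqrt N\log(1/\epsilon))\to\infty$.
\end{result}

\subsection{Visibility measurement with decohered pairs}

Suppose the network delivers $m$ copies of a fixed two-qubit state $\rho_X$. We say that $\rho_X$ has yield $E_d$ if Bell pairs can be distilled at every rate below $E_d$ with a trace-distance error that is exponentially small in $m$. Every entangled two-qubit state has a positive yield, obtained by local filtering~\cite{horodecki} followed by recurrence and hashing~\cite{bdsw}.

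We distill $\lfloor mE_d/2\rfloor$ pairs and apply Result~\ref{res:upper}. Since $D\le m$, the distillation error is below $D^{-2}$ for large $m$, and it adds only $O(1/D)$ to $\Delta_u$. Thus
\begin{equation}
\Delta_u\le\Delta_u^0+O\!\left(\frac{\log n}{mE_d}+N^{-2/3}\right).
\label{noisyupper}
\end{equation}

For the converse, note that $K\le2^m$, so Eq.~(\ref{lowerregime}) forces $m\to\infty$. Let $E_F>0$ be the entanglement of formation of $\rho_X$. The $m$ copies can be prepared by LOCC from $\lceil2mE_F\rceil$ Bell pairs, with a trace-distance error that tends to zero~\cite{hht}. After this substitution the gap in Eq.~(\ref{gap}) is still at least $1/4$. This only doubles the constants $92$ and $115$ in Eq.~(\ref{lower}). Applying that bound to the substituted Bell pairs gives the lower half of the next statement.

\begin{result}\label{res:noisy}
Fix $\kappa>1$ and an entangled two-qubit state $\rho_X$ with yield $E_d>0$. In the regime (\ref{regime}), for large $N$, the least number $m$ of copies that achieves $\Delta_u\le\kappa/\sqrt N$ for all $V$ and $u$ satisfies
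\[
c_1\frac{\sqrt N\log(1/\epsilon)}{E_F}\le m\le c_2\frac{\sqrt N\log(1/\epsilon)}{E_d},
\]
where $c_1,c_2>0$ depend only on $\kappa$ and $\gamma$. If $\rho_X$ is separable, no number of copies suffices.
\end{result}

\subsection{Examples of decoherence in the network}

We evaluate these bounds for the three noise models of Ref.~\cite{santra}. Let $g$ and $f$ be the populations of $\ket{01}$ and $\ket{10}$, and let $w_a$ be the modulus of the coherence between them. Then $\xi=g+f$ and $C=2w_a/\xi$.

\emph{Photon loss.} The resource is a mixture of $\ket{00}$ and the unnormalized vector $\sqrt g\ket{01}+\sqrt f\ket{10}$. Each site applies a controlled-NOT gate between its halves of two copies and measures the target~\cite{bdsw}. Both outcomes are $1$ only for the inputs $\ket{01}\ket{10}$ and $\ket{10}\ket{01}$, which have equal amplitudes. This happens with probability $2gf$ and leaves a perfect Bell pair. The yield is therefore $E_d=gf=(\xi C)^2/4$.

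\emph{Dephasing.} Here $\xi=1$, and the resource mixes two Bell states with weights $(1\pm C)/2$. Hashing~\cite{bdsw} gives $E_d=1-H_2((1+C)/2)\ge C^2/(2\ln2)$, where $H_2$ is the binary entropy.

In both cases $E_d\ge(\xi C)^2/4$, and the concurrence of the full state is $\xi C$. Wootters' formula~\cite{wootters} gives $E_F=O\big((\xi C)^2\log(2/\xi C)\big)$. Result~\ref{res:noisy} then fixes the number of pairs as
\begin{equation}
m\sim\frac{\sqrt N\log(1/\epsilon)}{(\xi C)^2},
\label{examples}
\end{equation}
to within a constant and a factor $\log(2/\xi C)$. The scheme of Ref.~\cite{santra} spends $N/\epsilon$ pairs on the same light and remains a factor of order $1/(C\sqrt\xi)$ above the shot-noise limit. That work also quotes a phase error that does not depend on $C$. This cannot persist as $C\to0$, because Result~\ref{res:lower} covers the phase direction and the dephased resource has $K=(1+C)^m\to1$ at fixed $m$.

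\emph{Depolarization.} The resource has Bell weights $(1-3p_d,p_d,p_d,p_d)$ with $0\le p_d\le1/3$. For $p_d<1/6$ it is entangled, and $\Theta(\sqrt N\log(1/\epsilon))$ copies are necessary and sufficient. For $p_d\ge1/6$ it is separable, so it cannot improve on the local scaling $1/\sqrt{N\epsilon}$. This is so even though $C=1/2$ at $p_d=1/6$. The parameters $\xi$ and $C$ describe coincidences in modes that contain a stellar photon. They do not account for the component $\ket{11}$, which also produces coincidences in the far more numerous empty modes.

\section{Conclusions}
\label{sec:conc}

We have shown that two telescopes can measure both components of the visibility at the quantum limit while using a vanishing amount of entanglement per stellar photon. For weak light, the cost of shot-noise-limited precision falls from the best previous value, $N\log(1/\epsilon)$, to order $\sqrt N\log(1/\epsilon)$. No LOCC protocol can do better in the regime (\ref{regime}). Decoherence of two-qubit resources changes only the prefactor of this law, as long as the pairs remain entangled.

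The saving has a price at the sites. Each telescope must store and coherently process the light of the whole exposure, during which the visibility must be stable. The protocol also needs of order $\sqrt N$ round trips, and we have assumed ideal local gates and memories. The schemes of Refs.~\cite{gjc,santra} need no such processing, and that of Ref.~\cite{kbgl} needs only about $\log_2(1/\epsilon)$ memory qubits. Our protocol is suited to arrays in which the network, rather than the local processor, is the scarce resource.

Two questions remain open. The first is the best trade-off between entanglement and memory size. The second concerns exposures with $N\gg\epsilon^{-2}$. There Result~\ref{res:upper} still holds, but the lower bound (\ref{lower}) at the shot-noise limit saturates at order $1/\epsilon$, and we do not know the optimal cost.

\appendix

\section{Fluctuations of the light and of the pointer}
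\label{app:moments}

\emph{Stokes operators.} For a Hermitian $2\times2$ matrix $A$, Wick's theorem shows that $\sum_jc_j^\dagger Ac_j$ has mean $n\Tr(A\Gamma)$ and variance $n\Tr[A\Gamma A(1+\Gamma)]$. Regard $V$ as the vector $(\mathrm{Re}\,V,\mathrm{Im}\,V,0)$, so that $\Gamma=\frac\epsilon2(1+V\cdot\bm\sigma)$. For any unit vector $u$ in three dimensions, take $A=u\cdot\bm\sigma-u\cdot V$. Then
\begin{equation}
A\Gamma=\frac\epsilon2\big[u-(u\cdot V)V+i\,u\times V\big]\cdot\bm\sigma .
\end{equation}
It follows that $\Tr(A\Gamma)=0$ and
\begin{align}
\Tr(A\Gamma A)&=\epsilon\,[1-(u\cdot V)^2],\nonumber\\
\Tr(A\Gamma A\Gamma)&=\frac{\epsilon^2}{2}[1-(u\cdot V)^2](1-V_a^2).
\end{align}
For $u$ in the plane this gives Eq.~(\ref{shot}). For $u$ along the third axis it gives $\braket{S_z^2}\le N(1+\epsilon/2)\le2N$.

\emph{Pointer.} Write $\psi_t=\sqrt{2/D}\sin(\pi t/D)$. On an eigenstate with eigenvalue $\lambda$, the coupling leaves the pointer in $\sum_t\psi_te^{i\varphi t}\ket t$, where $\varphi=\lambda/\Lambda\in[-1,1]$. The Fourier states $D^{-1/2}\sum_te^{i\varphi_mt}\ket t$, with $\varphi_m$ a multiple of $2\pi/D$, are eigenvectors of the cyclic shift $\ket t\mapsto\ket{t+1}$ with eigenvalues $e^{-i\varphi_m}$. We evaluate the mean of this shift, using $\psi_0=\psi_D=0$ and $\psi_{t-1}+\psi_{t+1}=2\cos(\pi/D)\psi_t$. This gives
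\begin{equation}
\big\langle e^{i(\varphi-\varphi_m)}\big\rangle=\sum_{t=0}^{D-1}\psi_t\psi_{t+1}=\cos\frac\pi D .
\label{cosine}
\end{equation}
Let $d\in[0,\pi]$ be the distance between $\varphi_m$ and $\varphi$ on the circle. From $1-\cos d\ge2d^2/\pi^2$ we get $\braket{d^2}\le\pi^4/(4D^2)$. Define the reading to be $\Lambda$ times the point of the arc $[-1,1]$ nearest to $\varphi_m$. That point is within $2d$ of $\varphi$, which proves Eq.~(\ref{pointer}).

\section{Partial transpose of the thermal state}
\label{app:pt}

Put $\nu=\epsilon/2$, and define
\begin{gather}
\mathcal N=(1+\nu)^2-\nu^2z^2,\nonumber\\
w=\frac{\nu(1+\nu)-\nu^2z^2}{\mathcal N},\qquad r=\frac{\nu z}{\mathcal N}.
\end{gather}
The coherent-state expectation values of the thermal state give its normally ordered form, $\rho_V={:}\exp[-c^\dagger(1+\Gamma)^{-1}c]{:}/\det(1+\Gamma)$. For real $V=z\in[-1,1]$ this reads
\begin{equation}
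\rho_z=\mathcal N^{-1}\,{:}\,e^{-(1-w)(a^\dagger a+b^\dagger b)+r(a^\dagger b+b^\dagger a)}\,{:}\;.
\end{equation}
Transposition exchanges $b$ and $b^\dagger$ inside a normally ordered expression. Using ${:}e^{-(1-w)a^\dagger a}{:}=w^{a^\dagger a}$, we find
\begin{equation}
\tau_z=\mathcal N^{-1}e^{ra^\dagger b^\dagger}w^{a^\dagger a+b^\dagger b}e^{rab}.
\label{tau}
\end{equation}
We take Eq.~(\ref{tau}) as the definition of $\tau_z$ for complex $z$.

Write $\tau_z=BB^T/\mathcal N$ with $B=e^{ra^\dagger b^\dagger}(\sqrt w)^{a^\dagger a+b^\dagger b}$, for either choice of the root. If $|w|+|r|<1$, the Hilbert--Schmidt norm of $B$ is given by
\begin{align}
\|B\|_2^2&=\sum_{i,j,l\ge0}|w|^{i+j}|r|^{2l}\binom{i+l}{l}\binom{j+l}{l}\nonumber\\
&=\sum_{l\ge0}\frac{|r|^{2l}}{(1-|w|)^{2l+2}}=\frac{1}{(1-|w|)^2-|r|^2}.
\end{align}
The Cauchy--Schwarz inequality gives $\|\tau_z\|_1\le\|B\|_2^2/|\mathcal N|$.

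Now let $|z|^2<1/\epsilon$, and put $q=\nu^2z^2$ and $d=|q|-\mathrm{Re}\,q=2\nu^2(\mathrm{Im}\,z)^2$. Then $|q|\le\nu/2$ and $0\le d\le\nu\le1/8$. For real $\mu>0$ with $\mu\ge2|q|$, the identity $|\mu-q|^2=(\mu-|q|)^2+2\mu d$ implies
\begin{equation}
\mu-|q|\le|\mu-q|\le\mu-|q|+2d .
\end{equation}
We apply this with $\mu=(1+\nu)^2$ and with $\mu=\nu(1+\nu)$. Writing $\mathcal N_0=(1+\nu)^2-|q|\ge1+\nu$, we obtain
\begin{equation}
|\mathcal N|\le\mathcal N_0+2d,\qquad|\mathcal N|(1-|w|)\ge1+\nu-2d>0 .
\end{equation}
Since $|\mathcal Nr|^2=|q|$,
\begin{align}
|\mathcal N|\big[(1-|w|)^2-|r|^2\big]&\ge\frac{\mathcal N_0-4(1+\nu)d}{\mathcal N_0+2d}\nonumber\\
&\ge\frac{1-4d}{1+2d}\ge e^{-10d}.
\end{align}
In particular $|w|+|r|<1$. Hence $\|\tau_z\|_1\le e^{10d}$, which is Eq.~(\ref{tracenorm}).

It remains to justify Eq.~(\ref{prob}) and the analyticity of $p$ in infinite dimensions. Truncate every mode to its lowest $J$ Fock states. The truncation commutes with $T_R$, so Eq.~(\ref{prob}) holds for the truncated operators. These converge in trace norm as $J\to\infty$, which proves Eq.~(\ref{prob}). For complex $z$, each truncated trace is a rational function with no pole in the disk $|z|<\epsilon^{-1/2}$. These functions converge pointwise and are uniformly bounded by Eq.~(\ref{tracenorm}). By Vitali's theorem their limit $p(z)$ is analytic.

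\section{Threshold for reaching the quantum limit}
\label{app:threshold}

We prove the necessity in Result~\ref{res:tight}(b). Suppose that $E=O(\sqrt N\log(1/\epsilon))$ along a subsequence, and that the protocols nevertheless achieve $\Delta_u\le\Delta_u^0+o(N^{-1/2})$. Put $T_N=\sqrt N\,\mathrm{Re}\,\tilde V$. For every real $\omega$, at $V=\omega/\sqrt N$, we then have
\begin{equation}
\limsup_N\,\big\langle(T_N-\omega)^2\big\rangle\le1 .
\label{efficient}
\end{equation}
Let $p_N$ be the probability of the event $T_N>0$. We compute its limit in two incompatible ways.

\emph{Limit imposed by the entanglement.} Choose $h=(\gamma/4)\ln(1/\epsilon)$. Then $\cosh h<\epsilon^{-1/2}$ and $N\epsilon\sinh^2h\le\sqrt N$, so $G/h=O(\sqrt N)$. By Eq.~(\ref{growth}), the functions $F_N(\omega)=p_N(\sin(\omega/\sqrt N))$ obey $|F_N(\omega)|\le e^{c|\mathrm{Im}\,\omega|}$ for $|\mathrm{Im}\,\omega|\le h\sqrt N$, with $c$ independent of $N$. By Montel's theorem, a subsequence converges locally uniformly to an entire function $F_\infty$ with
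\begin{equation}
|F_\infty(\omega)|\le e^{c|\mathrm{Im}\,\omega|}.
\label{type}
\end{equation}
For real $\omega$ it follows that $p_N(\omega/\sqrt N)\to F_\infty(\omega)$.

\emph{Limit imposed by the precision.} For real $V=x$, the light is diagonal in the Fock basis of the modes $(a_j\pm b_j)/\sqrt2$. Their occupations are independent geometric variables with means $\nu(1\pm x)$. The resource does not depend on $x$, so $T_N$ is a randomized function of these occupations. Let $k_\pm$ be the total counts. The log-likelihood ratio of $x$ against $0$ is
\begin{equation}
\sum_\pm\Big[k_\pm\ln(1\pm x)-(k_\pm+n)\ln\Big(1\pm\frac{\nu x}{1+\nu}\Big)\Big].
\end{equation}
Put $x=\omega/\sqrt N$ and $Z_N=(k_+-k_-)/\sqrt N$. Under $V=0$, the ratio equals $\omega Z_N-\omega^2/2$ up to a term that vanishes in probability, and $Z_N$ converges to a standard normal variable.

By Eq.~(\ref{efficient}) the sequence $T_N$ is tight, so $(T_N,Z_N)$ converges in law along a further subsequence to some $(T,Z)$. Le Cam's third lemma~\cite{vaart} gives the limit law under $V=\omega/\sqrt N$. In it, $Z$ is normal with mean $\omega$ and variance one, and the conditional law of $T$ given $Z$ does not depend on $\omega$. By Fatou's lemma and Eq.~(\ref{efficient}), $T$ is a randomized estimator of $\omega$ with mean-square error at most one for all $\omega$.

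The estimator $(T+Z)/2$ then has mean-square error at most $1-\braket{(T-Z)^2}/4$. But $Z$ is an admissible estimator of a one-dimensional normal mean~\cite{lehmann}: no estimator is at least as good for all $\omega$ and better for some. Hence $T=Z$ almost surely, and $p_N(\omega/\sqrt N)$ tends to the normal distribution function $\Phi(\omega)$.

The entire functions $F_\infty$ and $\Phi$ agree on the real axis, and therefore everywhere. For $y>0$, however,
\begin{equation}
|\Phi(iy)|\ge\frac{1}{\sqrt{2\pi}}\int_0^ye^{t^2/2}\,dt ,
\end{equation}
which contradicts Eq.~(\ref{type}) when $y$ is large. This completes the proof.

\end{document}
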